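\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathcal]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Cox}{h}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Uniform flag bundles and Weyl group invariants]
{Uniform flag bundles and\\ invariants of the Weyl group}
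\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mu\~noz, Occhetta and Sol\'a Conde,
stating that uniform flag bundles of small Coxeter number on rational
homogeneous spaces are diagonalizable when the groups involved are
classical. The proof has no case distinctions, and so it establishes their
Splitting conjecture $(\Cox)$ for all simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vector bundle on $\PP^n$ is uniform if it has the same splitting type on
all lines. By the work of Van de Ven and Sato (\cite{VdV,Sa}, see also
\cite[I, Section~3]{OSS}), a uniform bundle of rank less than $n$ is a sum
of line bundles, and the tangent bundle shows that the bound is optimal.
Since Grothendieck's classification of bundles on $\PP^1$ applies to
principal bundles, one may ask for a similar bound for a principal
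$G$-bundle, or for its associated $G/B$-bundle $\pi$, over a rational
homogeneous space $X$.

Mu\~noz, Occhetta and Sol\'a Conde proposed to compare two integers. The
first, $\Cox(\pi)$, is the Coxeter number of $G$. The second, $\Cox(X)$, is
the least Coxeter number of a connected component of the diagram obtained
by erasing the marked node from the Dynkin diagram of $X$. Their
conjecture \cite[Conjecture~1.1]{MOS6} is the following.

\begin{conjecture}[Splitting conjecture $(\Cox)$]\label{conj:main}
Let $\ol G$ and $G$ be simple algebraic groups, and let $X=\ol G/\ol P$
have Picard number one. Every $G/B$-bundle $\pi:Y\to X$ that is uniform on
the $\ol G$-isotropic lines and satisfies $\Cox(\pi)<\Cox(X)$ is
diagonalizable.
\end{conjecture}

Their main theorem \cite[Theorem~5.1]{MOS6} proves it when $\ol G$ and $G$
are both classical. A criterion taken from \cite{MOS5} reduces the problem
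to the constancy of certain morphisms between rational homogeneous spaces.
This is then checked type by type, using presentations of the cohomology
rings, Chern classes of universal bundles, and an invariant called
effective good divisibility. That invariant was later computed for all
classical varieties in \cite{MOS7}, and for all types by Hu, Li and Liu
\cite{HLL}, through a study of the Bruhat order assisted by computer
calculations. Both papers deduce constancy theorems for morphisms to
varieties of classical type, in a line of argument that goes back to Tango
\cite{Tango}.

Here we replace this analysis by one observation. If $G'$ is simple, its
basic Weyl group invariants other than the one of top degree are too few to
cut out the origin, so their common zeros span the Cartan subalgebra.
Evaluating on these zeros shows that a morphism $G'/B'\to G/P$ is constant
whenever $\Cox(G')>\Cox(G)$ (Proposition \ref{prop:constant}). We also give
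a direct proof of the required criterion, by means of the adjoint bundle
(Proposition \ref{prop:criterion}). Together they prove Conjecture
\ref{conj:main} in all types (Theorem \ref{thm:main}); we do not know of an
earlier proof in this generality. We use only classical results, stated
where they are needed, and no theorem from \cite{MOS5,MOS6,MOS7,HLL}.

Section \ref{sec:prelim} fixes the notation and contains the criterion.
Morphisms between homogeneous spaces are treated in Section \ref{sec:mor},
and the theorem is deduced in Section \ref{sec:main}. We close with some
remarks on the proof and its consequences.

\section{Setup and preliminaries}\label{sec:prelim}

\subsection{Flag bundles}\label{ssec:flag}

We work over $\C$. Let $G$ be a simple algebraic group, $H\subset B$ a
maximal torus and a Borel subgroup, $\fh\subset\fg$ the Lie algebras of $H$
and $G$, $W$ the Weyl group, and $\Cox(G)$ the Coxeter number. Over a simply
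connected projective manifold $X$, taking $G$ to be adjoint, a $G/B$-bundle
$\pi:Y\to X$ has the form $E\times^GG/B$ for a principal $G$-bundle $E$
(see \cite[Remark~2.1]{OSW}). We set $\Cox(\pi):=\Cox(G)$.

\begin{definition}
The bundle $\pi$ is \emph{diagonalizable} if $E$ has a reduction of
structure group to $H$, that is, if $E/H\to X$ has a section.
\end{definition}

Let $\ad(E):=E\times^G\fg$ be the adjoint vector bundle. A point of the
fiber $E_x$ will be called a \emph{frame} at $x$. It identifies $\ad(E)_x$
with $\fg$, and two such identifications differ by an element of $\Ad(G)$.

We need a standard fact on the adjoint action (see \cite{Ko}). Let
$\xi\in\fh$ be \emph{regular}, meaning that no root vanishes on it. Then
its stabilizer in $G$ is $H$, and its orbit is a level set of the invariant
polynomials:
\begin{equation}\label{eq:orbit}
\{\eta\in\fg\mid a(\eta)=a(\xi)\text{ for all }a\in\C[\fg]^G\}
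=\Ad(G)\,\xi\cong G/H.
\end{equation}

\subsection{Isotropic lines and uniformity}\label{ssec:lines}

From now on $X=\ol G/\ol P$, where $\ol G$ is simple and $\ol P$ is the
maximal parabolic subgroup associated with a node $j$ of its Dynkin
diagram. Let $\ol B\subset\ol P$ be a Borel subgroup, and consider the
projection
\[
q:Z:=\ol G/\ol B\lra X .
\]
Each fiber of $q$ is a product $\prod_sG_s/B_s$ of complete flag manifolds,
where the $G_s$ are simple groups whose diagrams are the connected
components left after erasing $j$. The factors are the fibers of the
universal flag bundles of \cite{MOS6}, so that, by definition,
\[
\Cox(X)=\min_s\Cox(G_s).
\]
For $X=\PP^1$ there are no factors, and $\Cox(X)=+\infty$.

Every node $i$ gives a $\PP^1$-bundle $\rho_i:Z\to Z_i$, where $Z_i$ is the
quotient of $\ol G$ by the corresponding minimal parabolic subgroup. For
$i\neq j$ the fibers of $\rho_i$ lie in fibers of $q$. The fibers of
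$\rho_j$ are mapped isomorphically by $q$ onto the
\emph{$\ol G$-isotropic lines} of $X$, whose family we denote by $\cM$. The
line bundle $L:=q^*\cO_X(1)$, where $\cO_X(1)$ is the ample generator of the
Picard group, is globally generated and has degree one on the fibers of
$\rho_j$.

By Grothendieck's theorem \cite{Gro}, every principal $G$-bundle on $\PP^1$
is induced from the $\C^*$-bundle of $\cO(1)$ by a unique dominant
cocharacter $\lambda:\C^*\to H$. The tag used in \cite{MOS6} is a way of
recording $\lambda$ (see \cite[Section~3.3]{OSW}).

\begin{definition}
The bundle $\pi$ is \emph{uniform with respect to $\cM$} if the restrictions
of $E$ to all the lines of $\cM$ have the same cocharacter $\lambda$.
\end{definition}

\subsection{Trivial bundles on the complete flag manifold}

The next lemma belongs to a well known family of triviality criteria (see
\cite{AW,MOS5}). On $Z$ it has a quick proof.

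\begin{lemma}\label{lem:trivial}
A vector bundle $\cF$ on $Z$ that is trivial on the fibers of all the maps
$\rho_i$ is trivial.
\end{lemma}

\begin{proof}
By Grauert's theorem \cite[III, 12.9]{Ha}, for each $i$ we have
$\cF\cong\rho_i^*\cF_i$, with $\cF_i:=\rho_{i*}\cF$ locally free. Choose a
reduced word $(i_1,\dots,i_N)$ for the longest element of the Weyl group of
$\ol G$. Starting from the inclusion $f_0:T_0\to Z$ of a point, define
$T_k:=T_{k-1}\times_{Z_{i_k}}Z$, with projections $p_k:T_k\to T_{k-1}$ and
$f_k:T_k\to Z$. Then $T_N$ is the Bott--Samelson variety of the word, so it
is smooth and projective and $f_N$ is birational \cite{De}.

Since $\rho_{i_k}\circ f_k=\rho_{i_k}\circ f_{k-1}\circ p_k$ and $\cF$ is a
pullback by $\rho_{i_k}$, we have $f_k^*\cF\cong p_k^*f_{k-1}^*\cF$. By
induction $f_N^*\cF$ is trivial. As $f_{N*}\cO_{T_N}=\cO_Z$, the bundle
$\cF\cong f_{N*}f_N^*\cF$ is trivial too.
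\end{proof}

\subsection{A criterion for diagonalizability}

The following is a variant of \cite[Proposition~2.7]{MOS6}. Its proof
applies to $\ad(E)$ the classical filtration method for uniform vector
bundles (see \cite[I, Section~3]{OSS}), and ends with the device used by
Grothendieck in \cite{Gro} to reduce the structure group to a torus.

\begin{proposition}\label{prop:criterion}
Let $\pi:Y\to X$ be a $G/B$-bundle, uniform with respect to $\cM$. Assume
that, for every parabolic subgroup $P\subset G$, all morphisms from the
fibers of $q$ to $G/P$ are constant. Then $\pi$ is diagonalizable.
\end{proposition}

\begin{proof}
Let $\fg=\bigoplus_k\fg_k$ be the weight decomposition for
$\Ad\circ\lambda$, and set $\fg_{\ge k}:=\bigoplus_{l\ge k}\fg_l$. Since
$\lambda$ is dominant, $B$ preserves the flag $(\fg_{\ge k})_k$. Hence the
stabilizer $P\subset G$ of this flag is parabolic, and its orbit is $G/P$.

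\smallskip
\noindent\emph{Step 1: a filtration of $\cA:=q^*\ad(E)$.}
On every fiber $\Gamma$ of $\rho_j$, uniformity gives
$\cA|_\Gamma\cong\bigoplus_l\fg_l\otimes\cO(l)$. Let $\cA^k$ be the image of
the evaluation map
\[
\rho_j^*\rho_{j*}(\cA\otimes L^{-k})\otimes L^{k}\lra\cA .
\]
The dimension of $\HH^0(\Gamma,\cA\otimes L^{-k})$ does not depend on
$\Gamma$, so by Grauert's theorem the direct image is locally free and
commutes with base change. The map therefore has constant rank, and the
$\cA^k$ form a decreasing filtration by subbundles, with
\begin{equation}\label{eq:filtration}
\cA^k|_\Gamma\cong\bigoplus_{l\ge k}\fg_l\otimes\cO(l).
\end{equation}
In particular, for every $z\in Z$ some frame at $q(z)$ identifies the flag
$(\cA^k_z)_k$ with $(\fg_{\ge k})_k$.

\smallskip
\noindent\emph{Step 2: its quotients are sums of line bundles.}
A frame at $x\in X$ trivializes $\cA$ on $q^{-1}(x)$. The filtration then
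defines a morphism from $q^{-1}(x)$ to a variety of flags in $\fg$, and by
Step 1 it takes values in the orbit $G/P$. By hypothesis it is constant.
Thus $(\cA^k/\cA^{k+1})\otimes L^{-k}$ is trivial on the fibers of $q$,
hence on those of $\rho_i$ for $i\neq j$. It is trivial on the fibers of
$\rho_j$ by \eqref{eq:filtration}. Lemma \ref{lem:trivial} now gives exact
sequences
\[
0\lra\cA^{k+1}\lra\cA^k\lra (L^{k})^{\oplus\dim\fg_k}\lra 0 .
\]
For $k\ge0$ the line bundle $L^k$ is globally generated, and
$\HH^1(Z,L^k)=0$ by Kodaira vanishing, because $Z$ is Fano. By descending
induction, $\cA^k$ has the same two properties for all $k\geq 0$.

\smallskip
\noindent\emph{Step 3: reduction to $H$.}
Fix $z\in Z$, a frame at $q(z)$ as in Step 1, and a regular element
$\xi\in\fh\subset\fg_{\ge0}=\cA^0_z$. Since $\cA^0$ is globally generated,
$\xi$ is the value at $z$ of a global section of $\cA$. Since
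$q_*\cO_Z=\cO_X$, this section comes from a section of $\ad(E)$, that is,
from a $G$-equivariant morphism $\sigma:E\to\fg$, which takes the value
$\xi$ at the chosen frame. For $a\in\C[\fg]^G$ the function $a\circ\sigma$
descends to the projective variety $X$, so it is constant, equal to
$a(\xi)$. By \eqref{eq:orbit}, $\sigma$ is an equivariant morphism
$E\to G/H$, which is the same thing as a section of $E/H\to X$.
\end{proof}

\section{Morphisms between rational homogeneous manifolds}\label{sec:mor}

\subsection{Cohomology and invariants}

Let $S:=\C[\fh]$, graded by degree, and $n:=\dim\fh$. For a parabolic
subgroup $P\supset B$, let $W_P\subset W$ be the Weyl group of its Levi
factor; it is generated by reflections, and $W_B=\{1\}$. We use the
following classical facts.

\begin{enumerate}
\item[(i)] (Chevalley, see \cite[3.5]{Hum}.) The rings $S^{W_P}$ and $S^W$
are polynomial algebras on $n$ homogeneous generators of positive degree.
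\item[(ii)] (See \cite[3.19]{Hum}.) If $S^W=\C[a_1,\dots,a_n]$, with the
generators ordered by increasing degree, then $\deg a_n=\Cox(G)$.
\item[(iii)] (Borel \cite{Bo}.) There is a ring isomorphism
$S^{W_P}/(a_1,\dots,a_n)\cong\HH^\bullet(G/P,\C)$ that doubles degrees.
\item[(iv)] The representation of $W$ on $\fh$ is irreducible. (A nonzero
stable subspace is not fixed by all simple reflections, so it contains a
simple coroot; it then contains all of them, the diagram being connected.)
\end{enumerate}

\subsection{Constancy of morphisms}

\begin{proposition}\label{prop:constant}
Let $G$ and $G'$ be simple groups with $\Cox(G')>\Cox(G)$, let
$B'\subset G'$ be a Borel subgroup and $P\subset G$ a parabolic subgroup.
Then every morphism $f:G'/B'\to G/P$ is constant.
\end{proposition}

\begin{proof}
Denote by $\fh'$, $W'$, $S'$ the objects attached to $G'$, and by
$b_1,\dots,b_m$ the basic invariants of $W'$, where $m=\dim\fh'$ and
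$\deg b_m=\Cox(G')$. Consider the cone
\[
C:=\{v\in\fh'\mid b_1(v)=\dots=b_{m-1}(v)=0\}.
\]
It is defined by $m-1$ homogeneous equations in $m$ variables, so it
contains a nonzero vector. It is also $W'$-stable. By (iv), $C$ spans
$\fh'$.

By (iii), the pullback in cohomology is a graded homomorphism
\[
f^*:S^{W_P}/(a_1,\dots,a_n)\lra S'/(b_1,\dots,b_m).
\]
As $S^{W_P}$ is a polynomial algebra, we may lift $f^*$ to a graded
homomorphism $\varphi:S^{W_P}\to S'$, by lifting the images of its
generators. Each $\varphi(a_i)$ lies in $(b_1,\dots,b_m)$ and is
homogeneous of degree at most $\Cox(G)<\deg b_m$. Hence it lies in
$(b_1,\dots,b_{m-1})$, and vanishes on $C$.

Let $y\in S^{W_P}$ be a linear form representing an ample class of $G/P$.
This class is nilpotent, so $y^N\in(a_1,\dots,a_n)$ for some $N$, and
therefore $\varphi(y)^N$ vanishes on $C$. But $\varphi(y)$ is a linear form
and $C$ spans $\fh'$, so $\varphi(y)=0$. Thus an ample class has zero
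pullback by $f$, and $f$ is constant.
\end{proof}

\begin{remark}
The cone $C$ is a classical object: it is the union of the $W'$-translates
of an eigenline of a Coxeter element (see \cite{Sp}), although we do not
need this description. Such an eigenvector is also used, together with (i),
in the preprint \cite{Form}, to study derivations of the cohomology ring of
a flag manifold.
\end{remark}

\section{Splitting conjecture $(\Cox)$ for groups of arbitrary type}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ol G$ and $G$ be simple algebraic groups, $X=\ol G/\ol P$ a rational
homogeneous manifold of Picard number one, and $\cM$ the family of
$\ol G$-isotropic lines in $X$. If a $G/B$-bundle $\pi:Y\to X$ is uniform
with respect to $\cM$ and $\Cox(X)>\Cox(\pi)$, then it is diagonalizable.
\end{theorem}

\begin{proof}
A fiber of $q$ is a product $\prod_sG_s/B_s$, with
$\Cox(G_s)\ge\Cox(X)>\Cox(G)$ for all $s$. By Proposition
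\ref{prop:constant}, a morphism from it to any $G/P$ is constant in each
variable separately, hence constant. Proposition \ref{prop:criterion}
applies.
\end{proof}

The case in which $\ol G$ and $G$ are classical is
\cite[Theorem~5.1]{MOS6}.

\section{Some remarks on the proof and its consequences}

\begin{remark}
Two things account for the absence of cases. Working on $\ol G/\ol B$
rather than on the universal family of lines, we need neither a list of the
varieties of lines through a point nor a reduction to extremal nodes.
Working with the invariants of $W$, we need no explicit presentation of a
cohomology ring and no information on effective classes. The Coxeter number
enters only as the degree of the last basic invariant.
\end{remark}

\begin{remark}
The second conjecture of \cite{MOS6}, called $(\rr)$, has the same form as
Conjecture \ref{conj:main}, with $\rr(\pi):=\operatorname{rk}G$ and
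$\rr(X):=\min_s\operatorname{rk}G_s$ in place of the Coxeter numbers. If
$G$ is of type $\mathrm A$, $X\neq\PP^1$ and $\rr(\pi)<\rr(X)$, then
$\Cox(\pi)=\rr(\pi)+1\le\rr(X)<\Cox(X)$. So Theorem \ref{thm:main} also
contains \cite[Proposition~6.3]{MOS6}, with no separate discussion of
exceptional $\ol G$. We do not address Conjecture $(\rr)$ in general.
\end{remark}

\begin{remark}
Composing with $G'/B'\to G'/P'$, Proposition \ref{prop:constant} holds for
morphisms $G'/P'\to G/P$ as well. It applies whenever the Dynkin diagram of
$G$ is a proper connected subdiagram of that of $G'$, since the Coxeter
number exceeds the height of the highest root by one. This case is proved
in \cite{MOS7} for classical $G'$, and in \cite{HLL} for classical $G$. The
remaining cases, with $G'$ of type $\mathrm E_7$ or $\mathrm E_8$, are
stated there as an expectation.
\end{remark}

\end{document}
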